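# Applicative Simulation Beyond Continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Møgelberg and Vezzosi used guarded recursive models in Clocked Cubical Type Theory to prove that applicative may- and must-similarity are congruences for the untyped lambda calculus with finite non-determinism. They left countable non-determinism and general algebraic effects open.

In this paper we extend their theorem, in the same type theory and by a denotational argument, to effects of arbitrary arity observed through any least fixed point. This includes countable must-convergence, and requires neither continuity nor transfinite step-indexing. We then show, in set theory, that similarity and bisimilarity are congruences for every observation built from a well-ordered sequence of least and greatest fixed points. Finally, we prove a converse: when the language has enough operations, these are the only observations for which similarity is a congruence.

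## 1 Introduction

Applicative similarity [1] compares functional programs by running them, observing their effects, and applying the resulting functions to common arguments. To be useful for reasoning it must be a congruence. The general congruence theorems for algebraic effects [6, 20, 23] assume continuity: what is observed about a computation is determined by its finite approximations. This excludes must-convergence for countable non-determinism. Even with finite branching, it excludes properties such as "every run produces output infinitely often".

A related restriction appears in guarded recursion. Møgelberg and Vezzosi [14] adapt a denotational method of Pitts [17] to Clocked Cubical Type Theory (CCTT), and prove congruence of may- and must-similarity for binary choice. They point out that countable must-convergence takes more than $\omega$ steps to establish, whereas the model of CCTT is indexed by natural numbers. They also ask whether their method can treat effects uniformly.

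We prove three results. Theorem 1 extends the method of [14] to operations of any arity, interpreted by any monotone maps, with computations observed through the least solution of the resulting equations. The idea is that an *upper bound* on a least fixed point is witnessed by a labelling satisfying local inequalities. Such a labelling can be produced one step at a time, however long the fixed point iteration is. Our logical relation carries it as data.

Theorem 2 goes beyond least fixed points. Call an observation *stratified* if it is computed in layers, each a least or greatest fixed point that may use the earlier layers. For every stratified observation, similarity and bisimilarity are congruences. This covers, for example, stochastic games with countable choices and all properties recognised by weak alternating automata.

Theorem 3 shows that this class is optimal. If the signature contains all countable-arity monotone operations respecting the layers, and silent steps are unobservable, then similarity is a congruence if and only if the observation is stratified.

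### 1.1 Related work

Lassen and Pitcher [9] proved congruence of lower, upper and convex similarity and of bisimilarity for countable non-determinism using Howe's method [7], and Levy [10] extended this to infinitary syntax. For countable choice alone, what is new here is therefore the denotational proof in guarded type theory.

Dal Lago, Gavazzo and Levy [6] treat effects uniformly using relators closed under limits of $\omega$-chains. Simpson and Voorneveld [20] use Scott-open modalities, and Voorneveld [23] uses continuous lattice-valued ones. Our definition of similarity follows [23], without the continuity. We do not claim that every abstract relator of [6] arises in this way. Veltri and Voorneveld [22] study inductive and coinductive modalities and their behaviour under sequencing.

The idea of stratification comes from weak automata. Salvati and Walukiewicz [19] use it to build finitary models of the simply typed $\lambda Y$-calculus. Roscoe [18] and Levy [11] study how divergence and infinite behaviour can obstruct an extensional treatment of recursion. Example 2 below is of that kind.

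Step-indexed models of countable non-determinism use transfinite indices [2, 4], and Møgelberg [13] extends the model of Clocked Type Theory to such indices. Within CCTT, Stassen et al. [21] treat finite probabilistic choice, and Møgelberg and Zwart [15] show that the finite powerset monad does not distribute over the delay monad. We avoid distributive laws by using a free monad, as in guarded interaction trees [5]. Proof-relevant guarded logical relations appear in [16], and our propagation of bounds resembles error credits [3].

### 1.2 Overview

Section 2 recalls the facts about CCTT that we need, and Section 3 introduces the language and similarity. Section 4 gives the denotational proof. Sections 5 and 6 treat stratified observations and the converse. These two sections use classical set theory and are independent of Section 4.

## 2 Clocked cubical type theory

CCTT [8] has types $\triangleright(\alpha:\kappa).A$ of data available after a tick $\alpha$ on a clock $\kappa$, written $\triangleright^\kappa A$ when $\alpha$ is not free in $A$. There are a map $\mathsf{next}:A\to\triangleright^\kappa A$ and a fixed point operator $(\triangleright^\kappa A\to A)\to A$, which also defines guarded recursive types. Clocks can be quantified, and there is a map
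$$\mathsf{force}:(\forall\kappa.\triangleright^\kappa A)\to\forall\kappa.A.$$
As in [14], we assume a clock constant $\kappa_0$.

A type $A$ is *clock irrelevant* if $A\to\forall\kappa.A$ is an equivalence. Inductive types built from clock irrelevant data are clock irrelevant [8]. For such $A$,
$$\forall\kappa.\Sigma(x:A).B\;\simeq\;\Sigma(x:A).\forall\kappa.B. \tag{1}$$
Clock quantification also commutes with propositional truncation [8], which we use only in Section 4.3.

We call a type *small* if it lies in the first universe, and write $\mathsf{Prop}$ for the small propositions. No resizing axiom is assumed.

## 3 Applicative simulation for algebraic effects

Fix a set $\Sigma$ of operations, each with an arbitrary set $\mathrm{ar}(\sigma)$ as its arity. It contains a unary operation $\tau$ representing a computation step. Fix also a set of *tags* with a distinguished element $0$. Terms are well-founded, have finitely many free variables, and are given by
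$$M,N::=x\mid\lambda^n x.M\mid M\,N\mid\sigma(M_i)_{i\in\mathrm{ar}(\sigma)}\mid\mathsf{case}(M;(N_n)_n),$$
where $n$ ranges over tags. An omitted tag is $0$.

Tags provide ground data without creating stuck terms, and are needed only in Section 6. The calculus of [14] is obtained by taking one tag and one binary operation, and deleting the term formers $\tau$ and $\mathsf{case}$. The proofs of Theorems 1 and 2 are unaffected by this deletion.

Write $\Lambda$ for the closed terms and $\mathsf{Val}$ for the closed abstractions. For $V=\lambda^n x.P$ put $\mathrm{tag}\,V=n$ and $V\cdot W=P[W/x]$. The letters $\gamma,\delta$ denote finite substitutions of values for variables.

Each *redex* $r$ has an operation and a family of successors, written $r\leadsto\sigma(M_i)_i$:
$$V\,W\leadsto\tau(V\cdot W),\qquad \mathsf{case}(V;(N_n)_n)\leadsto\tau(N_{\mathrm{tag}\,V}),\qquad \sigma(M_i)_i\leadsto\sigma(M_i)_i.$$
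A *frame* $F$ has the form $[-]\,N$, $V\,[-]$ or $\mathsf{case}([-];(N_n)_n)$. An evaluation context $E$ is a finite composite of frames. Every closed term is either a value or uniquely of the form $E[r]$.

### 3.1 Observations

Let $TA$ be the set of possibly infinite $\Sigma$-trees with leaves $\mathsf{ret}\,a$ for $a\in A$. Grafting trees onto leaves is written $t\gg\!=g$. The tree $|M|\in T\,\mathsf{Val}$ is defined corecursively by
$$|V|=\mathsf{ret}\,V,\qquad |E[r]|=\sigma(|E[M_i]|)_i\quad\text{if }r\leadsto\sigma(M_i)_i.$$
It satisfies $|E[M]|=|M|\gg\!=\lambda V.|E[V]|$.

**Definition 1.** An *observation* is a complete lattice $\Omega$ with a map $O:T\Omega\to\Omega$ that is monotone in the leaves and compositional:
$$O(\mathsf{ret}\,a)=a,\qquad O(t\gg\!=g)=O\big(t\gg\!=\lambda x.\,\mathsf{ret}\,O(g\,x)\big).$$

An observation interprets each operation by the monotone map $[\sigma](a_i)_i=O(\sigma(\mathsf{ret}\,a_i)_i)$. For $\varphi:\mathsf{Val}\to\Omega$, let $\mathsf{wp}(M,\varphi)$ be the result of applying $O$ to $|M|$ with its leaves relabelled by $\varphi$. Then $\mathsf{wp}$ is monotone in $\varphi$, and
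$$\mathsf{wp}(V,\varphi)=\varphi(V),\qquad \mathsf{wp}(r,\varphi)=[\sigma](\mathsf{wp}(M_i,\varphi))_i\quad\text{if }r\leadsto\sigma(M_i)_i,\tag{2}$$
$$\mathsf{wp}(E[M],\varphi)=\mathsf{wp}(M,\lambda V.\mathsf{wp}(E[V],\varphi)).\tag{3}$$

### 3.2 Applicative similarity

Let $R$ be a relation on values. A pair $(\varphi,\psi)$ *respects* $R$ if $V\,R\,W$ implies $\varphi(V)\le\psi(W)$. Define $M\,\widehat R\,N$ to mean that $\mathsf{wp}(M,\varphi)\le\mathsf{wp}(N,\psi)$ for all such pairs. This lifting is monotone in $R$.

Say that $R$ is a *simulation* if $V\,R\,W$ implies $\mathrm{tag}\,V=\mathrm{tag}\,W$ and $(V\cdot U)\,\widehat R\,(W\cdot U)$ for every value $U$. Write $\lesssim_v$ for the greatest simulation. *Similarity* $\lesssim$ is its lifting, extended to open terms by quantifying over closing substitutions $\gamma$. It is a *congruence* if it is closed under all term formers, including the infinitary ones.

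**Lemma 1.**

1. If $R$ is a preorder, then $M\,\widehat R\,N$ iff $\mathsf{wp}(M,\psi)\le\mathsf{wp}(N,\psi)$ for all $R$-monotone $\psi$.
2. The relations $\lesssim_v$ and $\lesssim$ are preorders.
3. $V\lesssim_v W$ iff the tags agree and $V\cdot U\lesssim W\cdot U$ for all $U$. Hence $\lesssim$ is closed under abstraction.

*Proof.* Put $\psi^R(V)=\bigwedge_{V\,R\,W}\psi(W)$. Then $(\varphi,\psi)$ respects $R$ iff $\varphi\le\psi^R$. For a preorder, $\psi^R$ is $R$-monotone and below $\psi$, which gives the first item.

The identity is a simulation. Since $\psi^{R;S}=(\psi^S)^R$, we have $\widehat R;\widehat S\subseteq\widehat{R;S}$, so simulations compose. This gives the second item.

For the third, the stated condition makes $\lesssim_v\cup\{(V,W)\}$ a simulation. Finally, $V\lesssim_vW$ implies $V\lesssim W$ because $\mathsf{wp}(V,\varphi)=\varphi(V)$. ∎

A map $\mathsf{Val}\to\Omega$ is called *monotone* if it is $\lesssim_v$-monotone. We write $\psi^\flat$ for $\psi^{\lesssim_v}$.

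## 4 A guarded model for inductive observations

This section takes place in CCTT. We assume that the tags, operations and arities are small clock irrelevant sets, so that $\mathsf{Val}$ is one too. Since CCTT is predicative, the existence of fixed points is made part of the data.

**Definition 2.** An *inductive observation* consists of:

- a possibly large poset $\Omega$, with meets of small families and of clock-indexed families;
- monotone maps $[\sigma]:\Omega^{\mathrm{ar}(\sigma)}\to\Omega$;
- for each $\varphi:\mathsf{Val}\to\Omega$, a map $\mathsf{wp}(-,\varphi)$ that is least among the $w:\Lambda\to\Omega$ satisfying
$$\varphi(V)\le w(V),\qquad [\sigma](w(E[M_i]))_i\le w(E[r])\quad\text{if }r\leadsto\sigma(M_i)_i.\tag{4}$$

Leastness shows that $\mathsf{wp}$ is monotone in $\varphi$. It gives $\mathsf{wp}(V,\varphi)=\varphi(V)$, since resetting $w$ to $\varphi$ on values preserves (4). Applied to $w=\mathsf{wp}(F[-],\varphi)$, it gives
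$$\mathsf{wp}(M,\lambda V.\mathsf{wp}(F[V],\varphi))\le\mathsf{wp}(F[M],\varphi).\tag{5}$$

Simulations are defined as in Section 3.2. We say that *similarity exists* if some small simulation $\lesssim_v$ contains all simulations, large or small. We assume this for now, and verify it for countable choice in Section 4.3. The proof of Lemma 1 applies unchanged for small $R$.

### 4.1 Denotational semantics

Define guarded trees and semantic values by
$$T^\kappa A\simeq A+\textstyle\sum_\sigma\triangleright^\kappa(\mathrm{ar}(\sigma)\to T^\kappa A),\qquad \mathsf{SVal}^\kappa\simeq\mathsf{Tag}\times\triangleright^\kappa(\mathsf{SVal}^\kappa\to T^\kappa\mathsf{SVal}^\kappa).$$
The constructors of $T^\kappa A$ are $\mathsf{ret}$ and $\mathsf{node}_\sigma$. We abbreviate $\mathsf{node}_\sigma(\mathsf{next}(d_i)_i)$ to $\sigma(d_i)_i$, and omit the index for $\tau$. Bind is defined by
$$\mathsf{ret}\,a\gg\!=g\;=\;g\,a,\qquad \mathsf{node}_\sigma(c)\gg\!=g\;=\;\mathsf{node}_\sigma(\lambda\alpha.\lambda i.\,c[\alpha]\,i\gg\!=g).$$
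Semantic application is
$$d\bullet e=d\gg\!=\lambda(n,f).\;e\gg\!=\lambda v.\;\mathsf{node}_\tau(\lambda\alpha.f[\alpha]\,v).$$
Terms are interpreted as follows, with the clock left implicit:
$$\begin{aligned}
[\![\lambda^nx.P]\!]_v\rho&=(n,\mathsf{next}(\lambda v.[\![P]\!](\rho,v))), & [\![\lambda^nx.P]\!]\rho&=\mathsf{ret}([\![\lambda^nx.P]\!]_v\rho),\\
[\![x]\!]\rho&=\mathsf{ret}(\rho\,x), & [\![M\,N]\!]\rho&=[\![M]\!]\rho\bullet[\![N]\!]\rho,\\
[\![\sigma(M_i)_i]\!]\rho&=\sigma([\![M_i]\!]\rho)_i, & [\![\mathsf{case}(M;(N_n)_n)]\!]\rho&=[\![M]\!]\rho\gg\!=\lambda(n,f).\tau([\![N_n]\!]\rho).
\end{aligned}$$

**Lemma 2 (Soundness).** If $r\leadsto\sigma(M_i)_i$, then $[\![E[r]]\!]=\sigma([\![E[M_i]]\!])_i$.

*Proof.* Induction on $P$ gives the substitution property $[\![P[W/x]]\!]\rho=[\![P]\!](\rho,[\![W]\!]_v)$. The case of empty $E$ follows by unfolding the definitions. For each frame $F$ there is a $g$ with $[\![F[M]]\!]=[\![M]\!]\gg\!=g$ for all $M$, and bind commutes with operations. The result follows by induction on $E$. ∎

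### 4.2 Relating syntax and semantics

Let $Q(v,a)$ be a family of types indexed by semantic values $v$ and elements $a:\Omega$. We lift it to a family $B(d,Q,a)$ on trees, whose elements witness that $a$ is an upper bound for $d$:
$$\begin{aligned}
B(\mathsf{ret}\,v,Q,a)={}&Q(v,a),\\
B(\mathsf{node}_\sigma(c),Q,a)={}&\textstyle\sum_{W:\mathsf{Val}}\;\sum_{b:\mathrm{ar}(\sigma)\to\mathsf{Val}\to\Omega}\big([\sigma](b_i^\flat(W))_i\le a\big)\\
&\times\triangleright(\alpha:\kappa).\textstyle\prod_i\prod_{W'\gtrsim_vW}B(c[\alpha]\,i,Q,b_i(W')).
\end{aligned}$$
The sums are not truncated. When each $b_i$ is constant, the second clause just supplies a bound for each child, and $W$ is irrelevant. The extra parameter lets us combine several bounds on the same child, which is needed for application.

Define two families in the second universe by guarded recursion:
$$\begin{aligned}
d\preceq M&=\textstyle\prod_{\psi\text{ monotone}}B(d,Q_\psi,\mathsf{wp}(M,\psi)),\\
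(n,f)\preceq_vV&=(n=\mathrm{tag}\,V)\times\triangleright(\alpha:\kappa).\textstyle\prod_{v,W}\big(v\preceq_vW\to f[\alpha]\,v\preceq V\cdot W\big),
\end{aligned}$$
where $Q_\psi(v,a)=\sum_V(v\preceq_vV)\times(\psi(V)\le a)$. After expanding $\preceq$, all recursive occurrences of $\preceq_v$ are guarded.

**Lemma 3.**

1. If $a\le a'$, then $B(d,Q_\psi,a)\to B(d,Q_\psi,a')$. Consequently $\preceq$ and $\preceq_v$ are upward closed on the right under $\lesssim$ and $\lesssim_v$.
2. If $Q(v,a)\to B(g\,v,Q',a)$ for all $v,a$, then $B(d,Q,a)\to B(d\gg\!=g,Q',a)$ for all $d,a$.

*Proof.* The first item follows by cases on $d$, using transitivity of $\le$. Its consequences follow from Lemma 1. The second is proved by guarded recursion. At a leaf use the hypothesis. At a node keep $W$ and $b$, and use the recursion hypothesis under the tick. ∎

**Lemma 4.**

1. If $v\preceq_vV$, then $\mathsf{ret}\,v\preceq V$.
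2. If $d_i\preceq M_i$ for all $i$, then $\sigma(d_i)_i\preceq\sigma(M_i)_i$.
3. If $d\preceq M$ and $e_n\preceq N_n$ for all $n$, then $(d\gg\!=\lambda(n,f).\tau(e_n))\preceq\mathsf{case}(M;(N_n)_n)$.
4. If $d\preceq M$ and $e\preceq N$, then $d\bullet e\preceq M\,N$.

*Proof.* Fix a monotone $\psi$. The first item is immediate. For the second, take $b_i$ constantly $\mathsf{wp}(M_i,\psi)$ and use (4).

For the third, the map $\xi(V)=[\tau]\,\mathsf{wp}(N_{\mathrm{tag}\,V},\psi)$ is monotone, so we have $B(d,Q_\xi,\mathsf{wp}(M,\xi))$. From $Q_\xi((n,f),a)$ we get $[\tau]\,\mathsf{wp}(N_n,\psi)\le a$, and hence $B(\tau(e_n),Q_\psi,a)$. Conclude by Lemma 3, (4) and (5).

For the fourth, put
$$b_V(W)=\mathsf{wp}(V\cdot W,\psi),\qquad \chi_V(W)=[\tau]\,b_V^\flat(W),\qquad \xi(V)=\mathsf{wp}(N,\chi_V).$$
Each $\chi_V$ is monotone by construction. The map $\xi$ is monotone because $\lesssim_v$ is a simulation. Since $\chi_V(W)\le\mathsf{wp}(V\,W,\psi)$, two uses of (5) give $\mathsf{wp}(M,\xi)\le\mathsf{wp}(M\,N,\psi)$.

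The hypotheses give $B(d,Q_\xi,\mathsf{wp}(M,\xi))$ and, for each $V$, $B(e,Q_{\chi_V},\xi(V))$. Applying Lemma 3 to the two binds in $d\bullet e$, it remains to show
$$B(\mathsf{node}_\tau(\lambda\alpha.f[\alpha]\,v),\,Q_\psi,\,\chi_V(W))$$
whenever $(n,f)\preceq_vV$ and $v\preceq_vW$.

Choose the witnesses $W$ and $b_V$. The required inequality is then an equality. Given a tick $\alpha$ and $W'\gtrsim_vW$, upward closure gives $v\preceq_vW'$. Hence $f[\alpha]\,v\preceq V\cdot W'$, which yields $B(f[\alpha]\,v,Q_\psi,b_V(W'))$. ∎

**Lemma 5 (Fundamental lemma).** If $\rho\preceq_v\gamma$ pointwise, then $[\![M]\!]\rho\preceq M\gamma$. If $M$ is an abstraction, then also $[\![M]\!]_v\rho\preceq_vM\gamma$.

*Proof.* By induction on $M$. For an abstraction, apply the induction hypothesis to $(\rho,v)$ and $(\gamma,W)$ under the tick. Everything else is Lemma 4. ∎

We now extract inequalities from the relation. Define the large relation
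$$V\,S\,W=\big\|\forall\kappa.\,[\![V]\!]_v\preceq_vW\big\|.$$

**Lemma 6 (Adequacy).** If $\forall\kappa.\,[\![M]\!]\preceq N$, then $M\,\widehat S\,N$.

*Proof.* Let $(\varphi,\psi)$ respect $S$. Since $S$ is upward closed on the right, $(\varphi,\psi^\flat)$ respects $S$ too. As $\psi^\flat\le\psi$, we may assume that $\psi$ is monotone.

A *certificate* $c$ for a closed term $K$ consists of $a:\forall\kappa.\Omega$ and an element of
$$\forall\kappa.\,B([\![K]\!],Q_\psi,a[\kappa]).$$
Its *bound* is $\bar c=\bigwedge_\kappa a[\kappa]$. The hypothesis gives a certificate $c_0$ for $M$ with bound $\mathsf{wp}(N,\psi)$.

Suppose $K$ is a value $V$. By (1), a certificate provides a single $W$ such that $V\,S\,W$ and $\psi(W)\le a[\kappa]$ for all $\kappa$. Thus
$$\varphi(V)\le\bar c.\tag{6}$$

Suppose $K=E[r]$ with $r\leadsto\sigma(M_i)_i$. By Lemma 2 and (1), a certificate provides a single $W$ and a clock-indexed family $b$. Applying $\mathsf{force}$ gives, for each $i$ and each $W'\gtrsim_vW$, a certificate $c_{i,W'}$ for $E[M_i]$ with bound $\bigwedge_\kappa b[\kappa]_i(W')$. Call these the successors of $c$. For every $\kappa$, monotonicity gives
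$$[\sigma]\Big(\bigwedge_{W'\gtrsim_vW}\bar c_{i,W'}\Big)_i\le[\sigma]\big(b[\kappa]_i^\flat(W)\big)_i\le a[\kappa].\tag{7}$$
The left side is therefore below $\bar c$.

Each certificate has an explicitly given small family of successors. By recursion on depth, the descendants of $c_0$, including $c_0$ itself, form a small family. Let $w(K)$ be the meet of the bounds of those descendants that are certificates for $K$. By (6) and (7), $w$ satisfies (4). Hence
$$\mathsf{wp}(M,\varphi)\le w(M)\le\bar c_0=\mathsf{wp}(N,\psi).\qquad∎$$

**Theorem 1.** In CCTT, for every inductive observation whose similarity exists, and all closed $M$ and $N$,
$$M\lesssim N\quad\text{iff}\quad\forall\kappa.\,[\![M]\!]\preceq N.$$
Moreover, $\lesssim$ is a congruence.

*Proof.* The forward direction follows from Lemma 5 and upward closure.

For the converse, we first show that $S$ is a simulation. Suppose $V\,S\,W$. We may remove the truncation because the goal is a proposition. The tags agree, by instantiating at $\kappa_0$. For any value $U$, Lemma 5 gives $[\![U]\!]_v\preceq_vU$. The definition of $\preceq_v$, the substitution property and $\mathsf{force}$ then give $\forall\kappa.\,[\![V\cdot U]\!]\preceq W\cdot U$. By Lemma 6, $(V\cdot U)\,\widehat S\,(W\cdot U)$.

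Thus $S\subseteq{\lesssim_v}$, and Lemma 6 gives the converse direction. Closure under application, operations and $\mathsf{case}$ now follows from Lemma 4, applied to closed instances. Closure under abstraction is Lemma 1. ∎

### 4.3 Countable non-determinism

Let $\Sigma$ consist of $\tau$ and a choice operation of arity $\mathbb N$. Take $\Omega=\mathsf{Prop}$, with meets given by $\Pi$ and $\forall\kappa$. Interpret $\tau$ as the identity, and choice as $\exists$ for may-convergence or $\forall$ for must-convergence. Reading (4) as the constructors of an inductive family of propositions defines $\mathsf{wp}$.

Write $M\Downarrow V$ if $V$ is reachable from $M$. Write $M{\downarrow}$ for must-convergence, that is, $\mathsf{wp}(M,\top)$ in the must case. By induction, $\mathsf{wp}(M,\varphi)$ is equivalent in the two cases to
$$\exists V.\,M\Downarrow V\wedge\varphi(V)\qquad\text{and}\qquad M{\downarrow}\wedge\forall V.\,M\Downarrow V\to\varphi(V).$$
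For small $R$, the statement $M\,\widehat R\,N$ is therefore equivalent to, respectively,
$$\forall V.\,M\Downarrow V\to\exists W.\,N\Downarrow W\wedge V\,R\,W,$$
$$M{\downarrow}\to\big(N{\downarrow}\wedge\forall W.\,N\Downarrow W\to\exists V.\,M\Downarrow V\wedge V\,R\,W\big).$$
For necessity, take $\varphi=(M\Downarrow-)$ and let $\psi$ be its image under $R$. Sufficiency is immediate. These are the usual may- and must-simulation conditions.

**Corollary 1.** In CCTT, applicative may- and must-similarity for countable non-determinism exist and are congruences.

*Proof.* Using the small formulas above for the lifting, define by guarded recursion
$$V\lesssim^\kappa W=(\mathrm{tag}\,V=\mathrm{tag}\,W)\wedge\forall U.\,(V\cdot U)\,\widehat{R^\kappa}\,(W\cdot U),$$
where $V\,R^\kappa\,W=\triangleright^\kappa(V\lesssim^\kappa W)$. Put $V\lesssim_vW=\forall\kappa.\,V\lesssim^\kappa W$.

Clock quantification commutes with the existential quantifiers in these formulas, by (1) and commutation with truncation. Using $\mathsf{force}$, it follows that $\lesssim_v$ is a simulation.

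Let $R$ be a simulation of any size. We prove $R\subseteq{\lesssim^\kappa}$ by guarded recursion. The recursion hypothesis gives $R\subseteq R^\kappa$, hence $\widehat R\subseteq\widehat{R^\kappa}$, hence $R\subseteq{\lesssim^\kappa}$. So similarity exists, and Theorem 1 applies. ∎

## 5 Stratified observations

We now work in classical set theory. Let $\Omega=\prod_{k<\ell}\Omega_k$ be a product of complete lattices, called *layers*, indexed by an ordinal $\ell$. A map $\Omega^I\to\Omega$ is *layered* if component $k$ of its result depends only on the components $\le k$ of its arguments. Fix a layered monotone map $[\sigma]$ for each operation, and a polarity $\mu$ or $\nu$ for each layer.

A *solution* on $t\in T\Omega$ labels the nodes of $t$ by elements of $\Omega$. Each leaf carries its own value, and each $\sigma$-node carries $[\sigma]$ applied to the labels of its children.

The *canonical* solution is defined by recursion on $k$. Once the components below $k$ are fixed, the equations for component $k$ form a monotone system. Take its least solution if $k$ has polarity $\mu$, and its greatest otherwise. By Knaster–Tarski, the least solution is below every *pre-solution*, meaning a labelling in which each label is at least what its equation prescribes.

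Let $O(t)$ be the canonical label of the root. We call maps $O$ of this form *stratified*.

**Lemma 7.** A stratified map is an observation. The canonical label of a node is $O$ of the subtree at that node.

*Proof.* Consider a tree $t\gg\!=g$. Glue the canonical solutions on the grafted trees to the canonical solution on $t$ with leaves $O(g\,x)$. This is a solution, and we show by induction on $k$ that its component $k$ is canonical.

Let $k$ have polarity $\mu$. Any solution for component $k$ restricts to solutions on the grafted trees, so it dominates ours there. It therefore restricts to a pre-solution on $t$, and dominates ours there too. The case $\nu$ is dual. This proves compositionality and the claim about subtrees.

Monotonicity also follows by induction on $k$, since least and greatest fixed points are monotone in their parameters. ∎

**Example 1.**

1. Suppose $O(t)$ is the join of the observations of the finite-depth truncations of $t$, with $\bot$ at the cuts. Then $O$ is stratified with one $\mu$-layer, because every solution dominates every truncation.
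2. Take one $\mu$-layer $[0,1]$, with a fair coin, countable suprema and countable infima as operations. This observes stochastic games with countable choices for both players. It is not continuous: the infimum of the trees $\tau^n(\mathsf{ret}\,1)$ has value $1$, while all its truncations have value $0$.
3. For a weak alternating tree automaton, let $\Omega_k$ be the powerset of the states of rank $k$, and let $[\sigma]$ be given by the transition function. Give accepting ranks polarity $\nu$ and rejecting ranks polarity $\mu$. Then $O(t)$ is the set of states from which $t$ is accepted.

For a concrete instance with two Boolean layers, take the operations $\tau$, choice and $\mathsf{print}$. In layer $0$, of polarity $\mu$, interpret $\mathsf{print}$ as $1$ and the other operations as conjunction. In layer $1$, of polarity $\nu$, put
$$[\sigma](x)_1=[\sigma](x)_0\wedge\bigwedge_i(x_i)_1.$$
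With all leaves labelled $(0,0)$, layer $1$ says that every run prints infinitely often.

### 5.1 Congruence

Let $C$ be the least preorder on values that contains $\lesssim_v$ and satisfies
$$\gamma\,C\,\gamma'\ \Longrightarrow\ A\gamma\,C\,A\gamma'$$
for all open abstractions $A$. Relations on substitutions are read pointwise. Our aim is to show that $C={\lesssim_v}$.

We use a substitution form of Howe's construction [7]. Let $H$ be the least relation on values such that
$$\gamma\,H\,\gamma'\ \text{ and }\ A\gamma'\lesssim_vW\ \Longrightarrow\ A\gamma\,H\,W.$$
Taking $\gamma$ empty shows that ${\lesssim_v}\subseteq H$, so $H$ is reflexive. It preserves tags, is upward closed on the right under $\lesssim_v$, and is contained in $C$. If $P$ is a variable or an abstraction and $\gamma\,H\,\gamma'$, then $P\gamma\,H\,P\gamma'$.

Substitutions are finite and can be changed one variable at a time. The transitive closure of $H$ therefore satisfies the defining conditions of $C$, and so equals $C$.

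For $\theta:\mathsf{Val}\to\Omega$ and closed $M$, define
$$\theta^\sharp(W)=\bigvee_{V\,H\,W}\theta(V),\qquad u(M,\theta)=\bigwedge\{\mathsf{wp}(P\gamma',\theta^\sharp)\mid M=P\gamma,\ \gamma\,H\,\gamma'\}.$$
The map $\theta^\sharp$ is monotone because $H$ is upward closed. The next lemma is a lax version of (2) and (3).

**Lemma 8.**

1. $\theta(V)\le u(V,\theta)$.
2. If $r\leadsto\sigma(M_i)_i$, then $[\sigma](u(M_i,\theta))_i\le u(r,\theta)$.
3. $u(M,\lambda V.u(F[V],\theta))\le u(F[M],\theta)$.

*Proof.* In each case, write the term on the right as $P\gamma$ with $\gamma\,H\,\gamma'$. We bound the left side by $\mathsf{wp}(P\gamma',\theta^\sharp)$.

For the first item, $P$ is a variable or an abstraction, so $V\,H\,P\gamma'$.

For the second, $P\gamma'$ is a redex of the same kind as $r$, say $P\gamma'\leadsto\sigma(M_i')_i$. By (2), it suffices to show $u(M_i,\theta)\le\mathsf{wp}(M'_i,\theta^\sharp)$. For an operation or a $\mathsf{case}$, there is a subterm $P_i$ with $M_i=P_i\gamma$ and $M_i'=P_i\gamma'$, since $H$ preserves tags. The inequality then holds by definition.

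Otherwise $r=V\,W$ and $P\gamma'=V'\,W'$, with $V\,H\,V'$ and $W\,H\,W'$. By definition of $H$ we can write $V=(\lambda^nx.N)\delta$, where $\delta\,H\,\delta'$ and $(\lambda^nx.N)\delta'\lesssim_vV'$. Since $V\cdot W=N(\delta,W)$ and $\theta^\sharp$ is monotone,
$$u(V\cdot W,\theta)\le\mathsf{wp}(N(\delta',W'),\theta^\sharp)\le\mathsf{wp}(V'\cdot W',\theta^\sharp).$$

For the third item, $P=F_0[P_0]$ with $F=F_0\gamma$ and $M=P_0\gamma$, and $F'=F_0\gamma'$ is a frame. Put $\chi(V)=u(F[V],\theta)$. If $V\,H\,W$, the decomposition $F[V]=F_0[x](\gamma,V)$ gives $\chi(V)\le\mathsf{wp}(F'[W],\theta^\sharp)$. Hence $\chi^\sharp(W)\le\mathsf{wp}(F'[W],\theta^\sharp)$, and by (3),
$$u(M,\chi)\le\mathsf{wp}(P_0\gamma',\chi^\sharp)\le\mathsf{wp}(F'[P_0\gamma'],\theta^\sharp).\qquad∎$$

Next we turn $u$ into a labelling of evaluation trees. Given $\theta$, define
$$\theta_{[-]}=\theta,\qquad\theta_{E[F]}(V)=u(F[V],\theta_E),$$
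where $F$ is the innermost frame. Put $L(V)=\theta(V)$ and $L(E[r])=u(r,\theta_E)$.

**Lemma 9.** For all $E$ and closed $M$, we have $L(E[M])\le u(M,\theta_E)$. If $r\leadsto\sigma(M_i)_i$, then $[\sigma](L(E[M_i]))_i\le L(E[r])$.

*Proof.* If $M=E'[r]$, repeated use of Lemma 8(3) gives $u(r,\theta_{E[E']})\le u(M,\theta_E)$, as required. If $M$ is a value and $E$ is empty, use Lemma 8(1). If $M=V$ and $E=E_0[F]$, then $F[V]$ is not a value, so the first case gives
$$L(E[V])\le u(F[V],\theta_{E_0})=\theta_E(V)\le u(V,\theta_E).$$
The second claim follows from the first and Lemma 8(2). ∎

So $L$ is a pre-solution. On its own this says nothing about greatest fixed points. The next proof treats one layer at a time, and uses congruence in the earlier layers to show that $L$ is exact there.

**Lemma 10.** For every $k<\ell$: if the components $\le k$ of $\theta$ are $C$-monotone and $\gamma\,C\,\gamma'$, then for every term $P$,
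$$\mathsf{wp}(P\gamma,\theta)_k\le\mathsf{wp}(P\gamma',\theta)_k.$$

*Proof.* We use induction on $k$, for all stratified observations at once.

Reversing the order of $\Omega$ and exchanging the polarities leaves $O$ unchanged, and replaces $\lesssim_v$ and $C$ by their converses. The statement for each layer is invariant under this change. We may therefore assume that $k$ has polarity $\mu$. Since $C$ is the transitive closure of $H$, we may also assume $\gamma\,H\,\gamma'$.

Suppose the components below $k$ of a map $\chi$ are $C$-monotone. Then $\chi^\sharp$ and $\chi$ agree in those components. Component $j$ of $\mathsf{wp}(M,\chi)$ depends only on the components $\le j$ of $\chi$, so the induction hypothesis gives
$$u(M,\chi)_j=\mathsf{wp}(M,\chi)_j\qquad(j<k).\tag{8}$$
The meet is attained at the decomposition with empty substitution.

We claim that $\theta_E(V)_j=\mathsf{wp}(E[V],\theta)_j$ for all $j<k$. The right side is $C$-monotone in $V$, by the induction hypothesis for the term $E[x]$. The claim holds for empty $E$. If it holds for $E$, then (8) applies to $\theta_E$, and with (3) it gives the claim for $E[F]$.

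By the claim, (8) and (3), we have $L(K)_j=\mathsf{wp}(K,\theta)_j$ for all closed $K$ and all $j<k$.

Now take the tree $|P\gamma|$ with leaves relabelled by $\theta$, and label each node by $L$ of the term being evaluated there. Below $k$, this is the canonical solution by Lemma 7. By Lemma 9, its component $k$ is a pre-solution of the equations for layer $k$. That layer has polarity $\mu$, so
$$\mathsf{wp}(P\gamma,\theta)_k\le L(P\gamma)_k\le u(P\gamma,\theta)_k\le\mathsf{wp}(P\gamma',\theta^\sharp)_k=\mathsf{wp}(P\gamma',\theta)_k.$$
The last equality holds because $\theta^\sharp$ and $\theta$ agree in the components $\le k$. ∎

**Theorem 2.** For every signature and every stratified observation, applicative similarity is a congruence.

*Proof.* We first show that $C$ is a simulation. It preserves tags. By Lemma 1, it remains to show that $V\,C\,W$ implies
$$\mathsf{wp}(V\cdot U,\theta)\le\mathsf{wp}(W\cdot U,\theta)$$
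for all $U$ and all $C$-monotone $\theta$. This holds when $V\lesssim_vW$. It holds for $(A\gamma,A\gamma')$ with $\gamma\,C\,\gamma'$, by Lemma 10 applied to the body of $A$. It is also preserved by transitivity. Hence $C={\lesssim_v}$.

By Lemma 10, $V\mapsto\mathsf{wp}(F[V],\theta)$ is now monotone whenever $\theta$ is. Using (3), we obtain two rules for closed terms:

- if $M\lesssim M'$, then $F[M]\lesssim F[M']$;
- if $F[V]\lesssim F'[V]$ for all $V$, then $F[M]\lesssim F'[M]$.

Suppose $M\lesssim M'$ and $N\lesssim N'$. The first rule gives $M\,N\lesssim M'\,N$, and $V\,N\lesssim V\,N'$ for all $V$. The second then gives $M'\,N\lesssim M'\,N'$.

The argument for $\mathsf{case}$ is the same, using (2) to compare the branches. Closure under operations follows from (2), and closure under abstraction from Lemma 1. ∎

*Bisimilarity* is obtained by lifting the greatest relation $R$ such that both $R$ and its converse are simulations.

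**Corollary 2.** For every stratified observation, applicative bisimilarity is a congruence.

*Proof.* A product of stratified observations is stratified, by concatenating their layers. A relation is a simulation for the product iff it is a simulation for each factor. Apply Theorem 2 to $\Omega\times\Omega^{\mathrm{op}}$. ∎

## 6 Stratification is necessary

Theorem 2 fails as soon as a least and a greatest fixed point may depend on each other.

**Example 2.** Take unary operations $\tau$ and $\mathsf{print}$, and $\Omega=\{0,1\}$. Let $O$ map a finite tree to its leaf, and an infinite tree to $1$ iff it prints infinitely often. This is an observation, and $\lambda x.\mathsf{print}(x)\lesssim\lambda x.x$.

Put $D_V=\lambda z.(V\,z)\,z$. Then $D_V\,D_V$ has observation $1$ for $V=\lambda x.\mathsf{print}(x)$, and $0$ for $V=\lambda x.x$. So similarity is not a congruence. The two-layer observation after Example 1 escapes this because its first layer distinguishes the two functions.

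We now prove a general converse. Assume that the tags are the natural numbers and that all arities are countable. Let $O$ be any observation on $\Omega=\prod_{k<\ell}\Omega_k$ whose operations $[\sigma]$ are layered.

Call $O$ *step-insensitive* if it is unchanged by inserting finitely many $\tau$-nodes above each node of a tree. In particular, $[\tau]$ is then the identity.

A well-founded $\Sigma$-term with variables indexed by $I$ denotes, through $O$, a map $\Omega^I\to\Omega$. Call $O$ *saturated* if, for every countable $I$, every layered monotone map $\Omega^I\to\Omega$ is denoted by such a term. This includes $I=\emptyset$, which provides constants.

A *system* is a family $f=(f_n)_{n\in I}$, with $I\subseteq\mathbb N$, of well-founded $\Sigma$-terms in the variables $(x_m)_{m\in I}$, none of which is a variable. The equations $x_n=f_n$ have a unique solution $(f^\dagger_n)_n$ in trees. Write $f\le g$ if each $f_n$ denotes a map pointwise below the one denoted by $g_n$.

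**Lemma 11.** Suppose $O$ is step-insensitive and $\lesssim$ is a congruence. If $f\le g$, then $O(f^\dagger_n)\le O(g^\dagger_n)$ for all $n$.

*Proof.* Let $\underline m=\lambda^mx.x$, and define
$$\Phi_f=\lambda w.\lambda y.\mathsf{case}\big(y;(f_n[w\,\underline m/x_m]_m)_n\big),\qquad D_f=\lambda z.\Phi_f\,(\lambda y.z\,z\,y),\qquad K_f=\lambda y.D_f\,D_f\,y.$$
For $n\notin I$, let the branch be $y$.

Take values $K$ and $Y$ with $\mathrm{tag}\,Y=n\in I$. Then $\mathsf{wp}((\Phi_f\cdot K)\cdot Y,\psi)$ is the map denoted by $f_n$, applied to $(\mathsf{wp}(K\,\underline m,\psi))_m$. For other tags it does not depend on $f$. Two uses of Lemma 1(3) therefore give $\Phi_f\lesssim\Phi_g$. By congruence, $K_f\,\underline n\lesssim K_g\,\underline n$.

The term $K_f\,\underline n$ reaches $f_n[K_f\,\underline m/x_m]_m$ in five $\tau$-steps. Its tree is thus $f^\dagger_n$ with finitely many $\tau$-nodes inserted above each node. Hence $\mathsf{wp}(K_f\,\underline n,\psi)=O(f_n^\dagger)$ for every $\psi$, and likewise for $g$. ∎

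**Theorem 3.** Let $O$ be step-insensitive and saturated. Then applicative similarity is a congruence if and only if $O$ is stratified with respect to the given layers.

*Proof.* One direction is Theorem 2. For the other, assume congruence. We use the same name for a layered monotone map and for a term denoting it. By prefixing $\tau$, we may assume that this term is not a variable. Write $z[k:=a]$ for $z$ with component $k$ replaced by $a$. Fix a layer $k$ with $\bot\ne\top$, since there is nothing to prove for a trivial layer.

*Choosing the polarity.* Define layered monotone maps
$$p(z)=\begin{cases}\bot[k:=\top]&\text{if }z_k=\top,\\ \bot&\text{otherwise,}\end{cases}\qquad q(z)=\begin{cases}\top[k:=\bot]&\text{if }z_k=\bot,\\ \top&\text{otherwise.}\end{cases}$$
Regard them as systems with one equation. Since $p\le q$, Lemma 11 gives $O(p^\dagger)\le O(q^\dagger)$. By compositionality, these two elements lie in the images of $p$ and $q$ respectively. Hence $O(p^\dagger)=\bot$ or $O(q^\dagger)=\top$.

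The two cases are exchanged by reversing the order. We assume $O(p^\dagger)=\bot$, and show that $k$ can be given polarity $\mu$.

Let $t\in T\Omega$. Number its nodes by a set $I\subseteq\mathbb N$, and let $v_n$ be $O$ of the subtree at $n$. By compositionality, $v$ is a solution. Let $(a_n)_n$ be any solution of the equations for layer $k$, with the lower components given by $v$. We must show $(v_n)_k\le a_n$.

*Freezing the other layers.* Let $\sigma_n$ be the operation at node $n$, and write $ni$ for its children. A leaf is treated as the constant for its value. Put $\mathsf{mix}(y,x)=y[k:=x_k]$, and consider the systems
$$f_n=\sigma_n(x_{ni})_i,\qquad f'_n=\sigma_n(\mathsf{mix}(x_{ni},x_{ni}))_i,\qquad f''_n=\sigma_n(\mathsf{mix}(v_{ni},x_{ni}))_i.$$
Compositionality gives $O(f_n^\dagger)=v_n$. The systems $f$ and $f'$ denote the same maps, so $O(f'^\dagger_n)=v_n$ by Lemma 11.

Let $(s_n)_n$ be the trees, with parameters $y_m$, that solve $x_n=\sigma_n(\mathsf{mix}(y_{ni},x_{ni}))_i$. By uniqueness of solutions,
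$$f'^\dagger_n=s_n[f'^\dagger_m/y_m]_m,\qquad f''^\dagger_n=s_n[v_m/y_m]_m.$$
Compositionality now gives $O(f''^\dagger_n)=v_n$.

*Reducing to one equation.* Define layered monotone maps $h:\Omega^I\to\Omega$ and $e_n:\Omega\to\Omega$ by
$$h(x)=\begin{cases}\bot&\text{if }(x_m)_k\le a_m\text{ for all }m,\\ \bot[k:=\top]&\text{otherwise,}\end{cases}\qquad e_n(z)=\begin{cases}\top&\text{if }z_k=\top,\\ \top[k:=a_n]&\text{otherwise.}\end{cases}$$
Put $g_n=e_n(h(x))$. We claim that $f''\le g$. If $(x_m)_k\le a_m$ for all $m$, then $f''_n(x)_k\le a_n$, because $a$ solves the equations for layer $k$ and $\sigma_n$ is layered and monotone. The other components of $g_n(x)$ are $\top$. In the remaining case, $g_n(x)=\top$.

Let $j$ be the system with the single equation $z=h((e_m(z))_m)$. Then $g_n^\dagger=e_n(j^\dagger)$. If $z_k\ne\top$, then $j(z)=\bot$, so $j\le p$. Lemma 11 gives $O(j^\dagger)\le O(p^\dagger)=\bot$, and then
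$$v_n=O(f''^\dagger_n)\le O(g_n^\dagger)=e_n(\bot)=\top[k:=a_n].$$

So component $k$ of $v$ is the least solution. The polarity was chosen independently of $t$. By induction on $k$, the labelling $v$ is the canonical solution for the chosen polarities. ∎

A stratified observation extends to any additional layered monotone operations. It is step-insensitive whenever $[\tau]$ is the identity, since solutions then just copy their labels across inserted $\tau$-nodes. Theorem 3 therefore also characterises stratification for unsaturated signatures: a step-insensitive observation with layered operations is stratified iff it has a saturated, step-insensitive extension whose similarity is a congruence.

For two-valued observations, familiar operations suffice.

**Corollary 3.** Let $O$ be a step-insensitive observation on $\{0,1\}$ whose operations include the two constants, countable disjunction and countable conjunction. Then similarity is a congruence iff $O$ always takes the least solution or always takes the greatest.

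*Proof.* With one Boolean layer, the maps $p$, $q$, $\mathsf{mix}$, $e_n$ and $h$ in the preceding proof, and their duals, are projections, constants, countable disjunctions or countable conjunctions. Saturation was used only for these maps and for constants. ∎

## 7 Conclusion

Continuity is not needed for applicative similarity to be a congruence. Stratification suffices, and for saturated, step-insensitive observations it is also necessary. For least fixed points, the proof can be carried out denotationally in guarded type theory with ordinary step-indexing, by recording bounds in the logical relation.

Two limits should be noted. Theorem 1 treats a single inductive layer, and Theorem 2 is proved only in set theory. Also, Theorem 3 does not say that every unstratified observation fails for a fixed, unsaturated signature, where the language may be unable to express the distinguishing programs. We leave open both a denotational account of stratification and a classification for such signatures.

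## References

1. S. Abramsky. The lazy lambda calculus. In *Research Topics in Functional Programming*, 1990.
2. A. Aguirre, L. Birkedal. Step-indexed logical relations for countable nondeterminism and probabilistic choice. POPL 2023.
3. A. Aguirre et al. Error credits: resourceful reasoning about error bounds for higher-order probabilistic programs. ICFP 2024.
4. A. Bizjak, L. Birkedal, M. Miculan. A model of countable nondeterminism in guarded type theory. RTA-TLCA 2014.
5. D. Frumin, A. Timany, L. Birkedal. Modular denotational semantics for effects with guarded interaction trees. POPL 2024.
6. U. Dal Lago, F. Gavazzo, P. B. Levy. Effectful applicative bisimilarity: monads, relators, and Howe's method. LICS 2017. arXiv:1704.04647.
7. D. J. Howe. Proving congruence of bisimulation in functional programming languages. *Information and Computation* 124, 1996.
8. M. B. Kristensen, R. E. Møgelberg, A. Vezzosi. Greatest HITs: higher inductive types in coinductive definitions via induction under clocks. LICS 2022.
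9. S. B. Lassen, C. Pitcher. Similarity and bisimilarity for countable non-determinism and higher-order functions. HOOTS II, 1997.
10. P. B. Levy. Infinitary Howe's method. CMCS 2006.
11. P. B. Levy. Infinite trace equivalence. *Annals of Pure and Applied Logic* 151, 2008. See also [12].
12. P. B. Levy. Amb breaks well-pointedness, ground amb doesn't. MFPS 2007.
13. R. E. Møgelberg. Multi-clocked guarded recursion beyond ω. TYPES 2025. arXiv:2512.11361.
14. R. E. Møgelberg, A. Vezzosi. Two guarded recursive powerdomains for applicative simulation. MFPS 2021. arXiv:2112.14056.
15. R. E. Møgelberg, M. Zwart. What monads can and cannot do with a few extra pages. *LMCS* 21(4), 2025. arXiv:2311.15919.
16. M. Paviotti, R. E. Møgelberg, L. Birkedal. A model of PCF in guarded type theory. MFPS 2015.
17. A. M. Pitts. A note on logical relations between semantics and syntax. *Logic Journal of the IGPL* 5, 1997.
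18. A. W. Roscoe. Seeing beyond divergence. In *Communicating Sequential Processes: The First 25 Years*, 2005.
19. S. Salvati, I. Walukiewicz. Typing weak MSOL properties. arXiv:1609.02753.
20. A. Simpson, N. Voorneveld. Behavioural equivalence via modalities for algebraic effects. arXiv:1904.08843.
21. P. Stassen, R. E. Møgelberg, M. Zwart, A. Aguirre, L. Birkedal. Modelling recursion and probabilistic choice in guarded type theory. POPL 2025. arXiv:2408.04455.
22. N. Veltri, N. Voorneveld. Inductive and coinductive predicate liftings for effectful programs. MFPS 2021. arXiv:2112.14057.
23. N. Voorneveld. Quantitative logics for equivalence of effectful programs. MFPS 2019. arXiv:1904.11771.
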